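\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ParCon}{ParCon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathfrak X}
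\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\gp}{\mathrm{gp}}

\begin{document}

\title{Parabolic connections on logarithmic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Residues and weights}

Let $X$ be a smooth variety, $D$ a smooth divisor and $r$ a positive integer. A parabolic connection with weights in $\frac1r\Z$ is a decreasing family of logarithmic connections $(\E_b,\nabla_b)_{b\in\frac1r\Z}$ with $\E_{b+1}=\E_b(-D)$. The notion goes back to Simpson \cite{Sim}. Such a connection is \emph{strongly parabolic} when its residue acts on $\E_b/\E_{b+1/r}$ as multiplication by the weight $b$.

This condition says that the pole disappears on the stack of $r$-th roots of $D$. For curves this was shown by Biswas--Majumder--Wong \cite{BMW} and Loray--Saito--Simpson \cite{LSS}. Borne and Laaroussi \cite[Theorems A and B]{BL} proved in every dimension that strongly parabolic connections are equivalent to holomorphic connections on the stack of roots. They assume that $X$ is smooth over a field, that $D$ has strict normal crossings, and that the orders of the roots are invertible.

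\subsection{Earlier extensions}

For bundles without connection none of these assumptions is needed. Borne and Vistoli \cite{BV} identify parabolic sheaves on a logarithmic scheme with sheaves on a stack of roots, and Talpo and Vistoli \cite{TV} do the same for the infinite root stack.

For connections, the variants with real, orthogonal or symplectic structures \cite{CP,CM} remain in the strict normal crossings setting, as does Shiho's earlier work on isocrystals \cite{Shi}. In characteristic $p$, stacks of $p$-th roots appear in logarithmic Cartier theory \cite{Bar}, and logarithmic and ordinary differentials are known to agree $p$-adically on the infinite root stack \cite{BLMP}. Over $\mathbb C$, integrable logarithmic connections on toroidal spaces and their strata are the subject of the Riemann--Hilbert correspondences of \cite{KN,Ogu,Ach}.

To our knowledge the correspondence of \cite{BL} has not been extended to logarithmic schemes. There are two obstacles. First, the stacks of roots of a log smooth scheme are usually singular, and a logarithmic form without residues need not come from a K\"ahler form, or from only one. Second, these stacks are not Deligne--Mumford when the characteristic divides the denominators.

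\subsection{Results}

Let $S$ be any scheme and $X$ a fine saturated logarithmic scheme over $S$, with characteristic sheaf $A$. Weights are taken in a system of denominators $B\supset A$. It is either \emph{finite}, like $\frac1rA$, or \emph{dense}, like $A_\Q=\bigcup_n\frac1nA$ or $\bigcup_n\ell^{-n}A$ (\S\ref{sub:denominators}). Let $\pi:\X\to X$ be the associated stack of roots. For $B=A_\Q$ it is the infinite root stack $\sqrt[\infty]{X}$.

A \emph{holomorphic connection} on $\X$ is a vector bundle with an ordinary connection, with values in K\"ahler differentials over $S$. It need not be integrable. We call a parabolic connection \emph{strongly parabolic} if along each stratum its residue equals its weight, the two being compared in the group of weights (Definition \ref{def:strong}). For a smooth divisor the condition reads $r\cdot\res=l$ on $\E_{l/r}/\E_{(l+1)/r}$, which makes sense in every characteristic. There is always a tensor functor
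\[
\Phi:\Con(\X)\longrightarrow\ParCon^{st}(X,B)
\]
from holomorphic to strongly parabolic connections. We say that \emph{the correspondence holds} if $\Phi$ is an equivalence over every scheme \'etale over $X$.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thmA}
The correspondence holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\X$ is the infinite root stack, and $X\otimes\Q$ is log flat over $\Q$.
\item $X$ is log flat over $S$, and $B$ is dense or has free stalks.
\item $X$ is any $S$-scheme, with the logarithmic structure of a finite family of effective Cartier divisors $D_i$, and $\X$ is the stack of their roots of arbitrary orders $r_i\geq1$.
\end{enumerate}
\end{theoremA}

Case (i) covers all log smooth schemes over any base, all log regular schemes, and \emph{all} fine saturated logarithmic schemes of positive characteristic. Cases (ii) and (iii) each contain the theorem of \cite{BL}, and (ii) includes the normal crossings divisors left aside there. The hypothesis in (i) cannot be dropped: the correspondence fails on the infinite root stack of the curve $xy=0$ in characteristic $0$ (Example \ref{ex:node}).

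With fixed denominators the correspondence can fail even for a toric surface, and we determine exactly when it holds. For an element $q$ of a monoid $Q$, let $G_q$ be the smallest face containing $q$. Let $L(q)$ be the abelian group with generators $[a]$ for $a\leq q$ in $Q$, and relations $[a+a']=[a]+[a']$ for $a+a'\leq q$. It maps to $G_q^\gp$ by $[a]\mapsto a$.

\begin{theoremA}[Theorem \ref{thm:finite}]\label{thmB}
Let $X$ be log smooth over a field $k$, and let $B$ be finite, with all indices $[B_x^\gp:A_x^\gp]$ invertible in $k$. The correspondence holds if and only if $L(q)\otimes k\to G_q^\gp\otimes k$ is bijective for every geometric point $x$ and every $q\in B_x$.
\end{theoremA}

Theorem \ref{thm:finite} also gives the criterion when the indices are not invertible. For integrable connections in characteristic $0$ the obstruction disappears. This remains true on \emph{ideally log smooth} schemes (\S\ref{sub:charts}), which include log smooth schemes, logarithmic points and the fibres of semistable degenerations.

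\begin{theoremA}[Theorem \ref{thm:integrable}]\label{thmC}
Let $X$ be ideally log smooth over a $\Q$-scheme $S$, and let $B$ be any system of denominators. Then $\Phi$ is a tensor equivalence between integrable holomorphic connections on $\X$ and integrable strongly parabolic connections.
\end{theoremA}

For log smooth varieties in characteristic $0$ we also show that local freeness is automatic on the parabolic side (Proposition \ref{prop:free}) and that $\pi_*$ is fully faithful (Proposition \ref{prop:reconstruction}). Finally we obtain the description of the log-Kummer fundamental group suggested in \cite[\S5.3]{BL} (Corollary \ref{cor:tannaka}).

\subsection{Content}

In \S\ref{sec:roots} we recall how stacks of roots and parabolic sheaves are described by graded rings and modules. In \S\ref{sec:connections} we do the same for connections, and reduce the comparison of K\"ahler and logarithmic forms to a complex that depends only on a monoid. This complex is exact when the monoid is dense. That dilations repair the K\"ahler differentials of a toric variety is an idea of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}; we prove the version we need over $\Z$.

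The three theorems are proved in \S\ref{sec:correspondence}. For Theorem \ref{thmC} the complex is not exact. There an integrable connection makes the Lie algebra of a torus act on the obstruction modules, and we show that these representations have no cohomology. The fundamental group is treated in \S\ref{sec:group}.

\subsection{Conventions}

The base $S$ carries the trivial logarithmic structure. The logarithmic structure $\alpha:\mathcal M_X\to\OO_X$ is fine and saturated, on the \'etale site, and $A=\mathcal M_X/\OO_X^*$. We write $\omega_{X/S}$ for logarithmic differentials and reserve $\Omega$ for K\"ahler differentials. A logarithmic connection is a connection with values in $\omega_{X/S}$. In a monoid $Q$, $a\leq q$ means $q-a\in Q$. The whole monoid counts as a face. Tensor products with abelian groups are taken over $\Z$.

\section{Stacks of roots of a logarithmic scheme}\label{sec:roots}

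\subsection{Systems of denominators}\label{sub:denominators}

A \emph{finite} system of denominators is an inclusion $A\subset B$, where $B$ is a coherent sheaf of sharp fine saturated monoids and every section of $B$ has locally a positive multiple in $A$. The stack of roots $\pi:\X\to X$ is then the algebraic stack $X_{B/A}$ of \cite[\S4]{BV}.

A \emph{dense} system is a union $B=\bigcup_jB_j$ with $B_j=\frac1{n_j}B_0$, where $B_0$ is finite, $n_j$ divides $n_{j+1}$, and $n_j\to\infty$. Its stack of roots is the limit $\X$ of the stacks $\X_j$ attached to the $B_j$.

In both cases $\X$ has a tautological logarithmic structure with characteristic sheaf $\pi^{-1}B$. For a local section $b$ of $B^\gp$, let $\I_b$ be the line bundle on $\X$ associated with the $\OO^*$-torsor of lifts of $b$. It maps to $\OO_\X$ if $b\in B$. For $a\in A^\gp$ it is the pull-back of the analogous line bundle $\I_a$ on $X$. These line bundles carry canonical logarithmic connections, for which a lift $m$ has derivative $m\otimes\dlog m$.

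\subsection{Charts}\label{sub:charts}

Let $x$ be a geometric point of $X$, and put $P=A_x$ and $Q=B_x$. After \'etale localization we may assume that $S=\Spec k$, that $X=\Spec R$, and that there are compatible charts $P\to\mathcal M_X$ and $Q\to B$. We call this a \emph{chart centred at $x$}. Set
\[
C=R[P^\gp]\otimes_{\Z[P]}\Z[Q].
\]
We write $u^p$ $(p\in P^\gp)$ and $z^q$ $(q\in Q)$ for the monomials of the two factors. The tensor product is defined by the relations $\alpha(p)=u^pz^p$ for $p\in P$. We grade $C$ by $Q^\gp$, with
\[
\deg R=0,\qquad\deg u^p=p,\qquad\deg z^q=-q .
\]
An element of degree $-q$ of a graded $\Z[Q]$-module is said to have \emph{exponent} $q$. Let $T=\Spec C$, with the logarithmic structure defined by the $z^q$, and let $\mathbb T=\Spec k[Q^\gp]$. If $B$ is finite then $\X=[T/\mathbb T]$ \cite[\S4]{BV}.

The logarithmic scheme $X$ is log flat (resp.\ log smooth) over $S$ exactly when the maps $k[P]\to R[P^\gp]$ are flat (resp.\ smooth); see \cite[Theorem 4.6 and Corollary 5.25]{Ols}. Then $C$ is flat (resp.\ smooth) over $k[Q]$. We call $X$ \emph{ideally log smooth} if every geometric point is the centre of a chart in which $R[P^\gp]$ is smooth over the quotient of $k[P]$ by a monomial ideal; compare \cite{Ogu}. Then $C$ is smooth over the quotient of $k[Q]$ by a monomial ideal. A log regular $\Q$-scheme is log flat over $\Q$, by the description of its complete local rings in \cite[Theorem 3.2]{Kat}.

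\subsection{Parabolic sheaves}

We use decreasing conventions. A \emph{parabolic sheaf} assigns a quasi-coherent sheaf $\E_b$ to each local section $b$ of $B^\gp$. It comes with transition maps $\E_{b+q}\to\E_b$ for $q\in B$ and periodicity isomorphisms $\E_b\otimes\I_a\simeq\E_{b+a}$ for $a\in A^\gp$, subject to the compatibilities of \cite[\S5]{BV}.

In a chart, a parabolic sheaf is the same as a graded $C$-module
\[
M=\bigoplus_{b\in Q^\gp}M_b,\qquad M_b=\Gamma(X,\E_b).
\]
The $z^q$ act by the transition maps and the $u^p$ by the periodicity isomorphisms. The tensor product of parabolic sheaves is that of $C$-modules. A \emph{parabolic bundle} is a parabolic sheaf for which these modules are finitely generated and projective.

\begin{theorem}[{\cite[Theorem 6.1]{BV}, \cite[Theorem 7.3]{TV}}]\label{thm:BV}
The functor $\F\mapsto\widehat\F$, with $\widehat\F_b=\pi_*(\F\otimes\I_b)$, is a tensor equivalence between vector bundles on $\X$ and parabolic bundles. In a chart, $\widehat\F$ corresponds to $M=\Gamma(T,\F)$.
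\end{theorem}

The references treat finite systems and $A_\Q$. The statement for any dense system follows from the finite case by the limit argument in the proof of Lemma \ref{lem:graded}, with the connections omitted.

\begin{remark}\label{rem:basis}
Near the centre $x$ of a chart, a parabolic bundle has a homogeneous basis. Indeed $C\otimes_R\OO_{X,x}$ has a unique maximal homogeneous ideal, generated by $\mathfrak m_x$ and the $z^q$ with $q\neq0$. Every graded module over the quotient $\kappa(x)[P^\gp]$ has a homogeneous basis, and the graded Nakayama lemma applies.
\end{remark}

\section{Connections on stacks of roots}\label{sec:connections}

\subsection{Holomorphic connections}

\begin{definition}
A \emph{holomorphic connection} on a stack $\mathfrak Y$ over $S$ is a vector bundle $\F$ together with a connection $\F_U\to\F_U\otimes\Omega^1_{U/S}$ for every $S$-scheme $U\to\mathfrak Y$, compatibly with pull-back. It is \emph{integrable} if all these connections are. We write $\Con(\mathfrak Y)$ for the category of holomorphic connections.
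\end{definition}

If $\mathfrak Y$ is algebraic with smooth atlas $V$, every $U\to\mathfrak Y$ lifts to $V$ \'etale locally. A holomorphic connection is then a connection on $\F_V$ for which the descent datum is horizontal. For Deligne--Mumford stacks this is the notion used in \cite{BL}.

For the rest of this section we work in a chart, and write $\Omega^1_C$ for $\Omega^1_{C/k}$. The grading defines the Euler map
\[
\epsilon:\Omega^1_C\to C\otimes Q^\gp,\qquad dc\mapsto c\otimes\deg c\quad(c\text{ homogeneous}).
\]

\begin{lemma}\label{lem:graded}
The category $\Con(\X)$ is equivalent to the category of finitely generated projective graded $C$-modules $M$ with a connection $\nabla:M\to M\otimes_C\Omega^1_C$ of degree $0$ such that
\begin{equation}\label{eq:euler}
\epsilon(\nabla m)=m\otimes b\qquad\text{for all }m\in M_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be finite. The descent datum on $\mathbb T\times T$ sends $m\in M_b$ to $\chi^bm$, where $\chi^b$ is the character of $\mathbb T$ defined by $b$. The differentials of $\mathbb T\times T$ are the direct sum of those coming from $T$ and of $\OO\otimes Q^\gp$. Horizontality of the descent datum says, on the first summand, that $\nabla$ has degree $0$. On the second it is \eqref{eq:euler}.

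Let $B$ be dense. Then $C$, $Q^\gp$ and $\Omega^1_C$ are the colimits of their analogues for the $B_j$. By finite presentation, the category of modules in the statement is the colimit of those for the $B_j$. It remains to see that $\varinjlim\Con(\X_j)\to\Con(\X)$ is an equivalence.

Let $V_j$ be the product over $\X_j$ of the pull-backs of the torsors $T_i\to\X_i$ for $i\leq j$. This is an affine scheme and a smooth atlas of $\X_j$. The limit $V=\varprojlim V_j$ is affine and faithfully flat over $\X$. Its \v Cech nerve $V_\bullet$ is the limit of the nerves of the $V_j\to\X_j$, which consist of affine schemes. So, again by finite presentation, the composite
\[
\varinjlim\Con(\X_j)\to\Con(\X)\to\Con(V_\bullet)
\]
is an equivalence. The second functor is fully faithful. Indeed morphisms of bundles satisfy fpqc descent, and horizontality can be tested on spectra of local rings. These lift to $V$, because torsors under split tori over a local ring are trivial. Hence the first functor is an equivalence.
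\end{proof}

\subsection{Logarithmic differentials}

The modules of logarithmic differentials of $X$ and of $T$ are
\[
\omega=\frac{\Omega^1_{R/k}\oplus(R\otimes P^\gp)}{(d\alpha(p)-\alpha(p)\otimes p)_{p\in P}},
\qquad
\omega_C=\frac{\Omega^1_C\oplus(C\otimes Q^\gp)}{(dz^q-z^q\otimes q)_{q\in Q}} .
\]
We write $\dlog p$ and $\dlog z^q$ for the classes of $1\otimes p$ and $1\otimes q$. Pull-back along $T\to X$ gives a map $C\otimes_R\omega\to\omega_C$, which sends $\dlog p$ to $u^{-p}du^p+\dlog z^p$. The Euler map extends to $\omega_C$ by $\epsilon(\dlog z^q)=-1\otimes q$. The first assertion below is Olsson's description of logarithmic forms \cite{Ols}, which is also the starting point of \cite{BL}.

\begin{lemma}\label{lem:split}
The composite $C\otimes_R\omega\to\omega_C\to\omega_C/(\dlog z^q)_q=\Omega^1_{C/k[Q]}$ is an isomorphism. The sequence
\[
0\to C\otimes_R\omega\to\omega_C\xrightarrow{\ \epsilon\ }C\otimes Q^\gp\to0
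\]
is exact, and is split by $1\otimes q\mapsto-\dlog z^q$.
\end{lemma}

\begin{proof}
We have $\Omega^1_{R[P^\gp]/k}=R[P^\gp]\otimes_R(\Omega^1_{R/k}\oplus R\otimes P^\gp)$. Killing the elements $d(\alpha(p)u^{-p})$ imposes exactly the relations that define $\omega$. So $\Omega^1_{R[P^\gp]/k[P]}=R[P^\gp]\otimes_R\omega$, and base change to $k[Q]$ gives the first assertion. The given section of $\epsilon$ identifies $\ker\epsilon$ with $\Omega^1_{C/k[Q]}$. Since $C\otimes_R\omega$ maps into $\ker\epsilon$, the second assertion follows.
\end{proof}

\subsection{The residue complex}

For a face $G$ of $Q$, let $\p_G$ be the ideal generated by the $z^q$ with $q\notin G$. The formulas $\rho_G(dc)=0$ and $\rho_G(\dlog z^q)=1\otimes\bar q$ define the maps of a complex
\begin{equation}\label{eq:residue}
0\to\Omega^1_C\to\omega_C\xrightarrow{(\rho_G)}\bigoplus_G(C/\p_G)\otimes(Q^\gp/G^\gp).
\end{equation}
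Its universal version is the complex of graded $\Z[Q]$-modules
\[
\mathcal K:\qquad\Omega^1_{\Z[Q]}\to\Z[Q]\otimes Q^\gp\to\bigoplus_G\Z[G]\otimes(Q^\gp/G^\gp),
\]
placed in degrees $0,1,2$.

\begin{lemma}\label{lem:pushout}
The kernel of $\Omega^1_C\to\omega_C$ is a quotient of $H^0(C\otimes_{\Z[Q]}\mathcal K)$, and equals it if $C$ is smooth over $k[Q]$. The cokernel is that of $C\otimes\mathcal K^0\to C\otimes\mathcal K^1$, and the homology of \eqref{eq:residue} at $\omega_C$ is $H^1(C\otimes_{\Z[Q]}\mathcal K)$.
\end{lemma}

\begin{proof}
By definition $\omega_C$ is the push-out of $\Omega^1_C\leftarrow C\otimes\mathcal K^0\to C\otimes\mathcal K^1$. The left arrow is injective if $C$ is smooth over $k[Q]$.
\end{proof}

The module $\Omega^1_{\Z[Q]}$ is generated by the $dz^a$, subject to the Leibniz relations for monomials. Its part of exponent $q\in Q$ is therefore the group $L(q)$ of the introduction, with $[a]=z^{q-a}dz^a$. So the part of $\mathcal K$ of exponent $q$ is
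\begin{equation}\label{eq:exponent}
L(q)\to Q^\gp\to\bigoplus_{G\ni q}Q^\gp/G^\gp .
\end{equation}
Every face in this sum contains $G_q$, and $Q^\gp/G_q^\gp$ is torsion-free since $Q$ is saturated. Hence, after tensoring with any ring $k$, the kernel of the second map is $G_q^\gp\otimes k$. These kernels make up Danilov's module of $1$-forms \cite{Dan}. The next lemma is the analogue for dense monoids of the dilation statement in \cite{CHWW}.

\begin{lemma}\label{lem:dense}
Suppose that $B$ is dense or that $Q$ is free. For all $n\geq1$ and $q\in Q$, the map $\Omega^n_{\Z[Q]}\to\Z[Q]\otimes\bigwedge^nQ^\gp$ identifies the part of exponent $q$ of the source with $\bigwedge^nG_q^\gp$. In particular $H^0(k\otimes\mathcal K)=H^1(k\otimes\mathcal K)=0$ for every ring $k$.
\end{lemma}

\begin{proof}
The case of a polynomial ring is immediate, so let $B$ be dense. The part of exponent $q$ is generated by the forms
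\[
[a_1,\dots,a_n]=z^{q-\sum a_i}\,dz^{a_1}\wedge\dots\wedge dz^{a_n},\qquad a_i\in Q,\quad\textstyle\sum a_i\leq q .
\]
These symbols are alternating, and additive in each variable wherever they are defined. The $a_i$ lie in $G_q$, and the symbol maps to $a_1\wedge\dots\wedge a_n$.

Now let $a_1,\dots,a_n$ be arbitrary elements of $G_q$. Then $\sum a_i\leq mq$ for some $m$. By density, any finite subset of $Q$ is divisible in $Q$ by arbitrarily large integers. So there is $N$ with $a_i/N\in Q$ and $\sum a_i/N\leq q$. Put
\[
\phi(a_1,\dots,a_n)=N^n\,[a_1/N,\dots,a_n/N].
\]
If $N$ and $N'$ are both admissible, so is their least common multiple, and additivity shows that all three give the same value. Choosing one $N$ for all the elements involved, we see that $\phi$ is multi-additive and alternating on $G_q$. It therefore extends to $\bigwedge^nG_q^\gp$, where it is the required inverse.
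\end{proof}

\section{The correspondence}\label{sec:correspondence}

\subsection{Parabolic connections}

A \emph{parabolic connection} on a parabolic sheaf $\E$ is a family of logarithmic connections $\nabla_b$ on the $\E_b$, compatible with restriction, for which the transition maps and periodicity isomorphisms are horizontal. It is \emph{integrable} if every $\nabla_b$ is.

Let $x$ be a geometric point, $G$ a face of $B_x$ and $b\in B_x^\gp$. Put
\[
\gr^G_b\E=\E_{b,x}\Big/\sum_{q\in B_x\setminus G}\im(\E_{b+q,x}\to\E_{b,x}).
\]
This module is killed by $\alpha(m)$ whenever the class of $m\in\mathcal M_{X,x}$ is not in $G$. So there is a map
\[
\res_G:(\E_b\otimes\omega_{X/S})_x\to\gr^G_b\E\otimes(B_x^\gp/G^\gp)
\]
with $\res_G(e\otimes df)=0$ and $\res_G(e\otimes\dlog m)=\bar e\otimes\bar m$.

\begin{definition}\label{def:strong}
A parabolic connection is \emph{strongly parabolic} if
\[
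\res_G(\nabla_be)=\bar e\otimes\bar b
\]
for all $x$, $G$, $b$ and all $e\in\E_{b,x}$. We write $\ParCon^{st}(X,B)$ for the category of parabolic bundles with a strongly parabolic connection.
\end{definition}

\begin{example}\label{ex:divisors}
For roots of orders $r_i$ of divisors $D_i$, we have $B_x=\bigoplus_{x\in D_i}\frac1{r_i}\mathbb Ne_i$. The condition for the facet omitting $e_i$ says that
\[
r_i\res_{D_i}(\nabla_b)=l_i\quad\text{on }\E_b/\E_{b+e_i/r_i},\qquad b=\textstyle\sum l_ie_i/r_i .
\]
The conditions for the other faces follow from these, component by component. When the $r_i$ are invertible we recover the definition of \cite{BL}.
\end{example}

\begin{lemma}\label{lem:dictionary}
In a chart, the formula
\[
\nabla^{\log}m=\nabla_bm-m\otimes\dlog z^b\qquad(m\in M_b)
\]
gives a bijection between parabolic connections on $M$ and connections $\nabla^{\log}:M\to M\otimes_C\omega_C$ of degree $0$ satisfying \eqref{eq:euler}. The parabolic connection is strongly parabolic if and only if $\rho_G\circ\nabla^{\log}=0$ for all faces $G$ of $Q$. It is integrable if and only if $\nabla^{\log}$ is.
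\end{lemma}

\begin{proof}
A section of $B^\gp$ lifts locally to $Q^\gp$, and two lifts differ locally by some $q-q'$ with $z^q$ and $z^{q'}$ invertible. So a parabolic connection is a family of connections $\nabla_b$ on the $M_b$ such that
\[
\nabla(z^qm)=z^q\nabla m,\qquad\nabla(u^pm)=u^p(\nabla m+m\otimes\dlog p).
\]
By Lemma \ref{lem:split} this is a connection of degree $0$ on $M$ relative to $k[Q]$. The same lemma gives $\omega_C\simeq\Omega^1_{C/k[Q]}\oplus(C\otimes Q^\gp)$. The map $m\mapsto m\otimes\deg m$ satisfies the Leibniz rule for the second component of $d$. This gives the bijection.

On $\omega$ the map $\rho_G$ kills $df$ and sends $\dlog p$ to $1\otimes\bar p$. Therefore
\[
\rho_G(\nabla^{\log}m)=\res_G(\nabla_bm)-\bar m\otimes\bar b .
\]
At a geometric point $y$ of the chart, $B_y$ is the quotient of $Q$ by a face $F$. The faces of $B_y$ correspond to the faces $G\supset F$, and for the other faces $M/\p_GM$ vanishes at $y$. This proves the second assertion.

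Finally, $\dlog z^b$ is closed and $\nabla_b$ preserves $M_b$, so $(\nabla^{\log})^2m=\nabla_b^2m$ for $m\in M_b$. The map $C\otimes_R\bigwedge^2\omega\to\bigwedge^2\omega_C$ is split injective, which gives the last assertion.
\end{proof}

\begin{remark}
In characteristic $0$ the kernel of the second map of \eqref{eq:exponent} does not change if one keeps only the facets. So for parabolic bundles on a scheme log flat over $\Q$, it is enough to impose Definition \ref{def:strong} for facets, that is, along divisors.
\end{remark}

\subsection{From holomorphic connections to parabolic connections}

Give each scheme $U\to\X$ the logarithmic structure induced from $\X$. If $(\F,\nabla)$ is a holomorphic connection, then $(\F\otimes\I_b)_U$ carries the tensor product logarithmic connection.

\begin{proposition}\label{prop:functor}
There is a unique parabolic connection on $\widehat\F$ for which the maps $\pi^*\widehat\F_b\to\F\otimes\I_b$ are horizontal on every $U\to\X$. In a chart, its $\nabla^{\log}$ is the composite of $\nabla$ with $\Omega^1_C\to\omega_C$. This defines a tensor functor $\Phi:\Con(\X)\to\ParCon^{st}(X,B)$.
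\end{proposition}

\begin{proof}
On $T$ the bundle $\I_b$ has a generator with logarithmic derivative $\dlog z^b$. So for $U=T$ the condition reads $\nabla_bm=\nabla m+m\otimes\dlog z^b$ in $M\otimes\omega_C$. By Lemmas \ref{lem:graded} and \ref{lem:dictionary} it has a unique solution.

This solution satisfies the condition for every $U$. If $B$ is finite, $U$ lifts locally to $T$. If $B$ is dense, then $\nabla$, $b$ and any given $m\in M_b$ come from a finite level, and we pull back the identity from there. By uniqueness the local solutions glue. The result is strongly parabolic because each $\rho_G$ kills $\Omega^1_C$. Compatibility with tensor products is clear in charts.
\end{proof}

We call $\nabla$ a \emph{lift} of the parabolic connection $\Phi(\F,\nabla)$.

\subsection{From parabolic connections to holomorphic connections}

\begin{lemma}\label{lem:lift}
The correspondence holds if and only if, \'etale locally on $X$, every strongly parabolic connection on a parabolic bundle has exactly one lift. The same is true for integrable connections and integrable lifts.
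\end{lemma}

\begin{proof}
By Theorem \ref{thm:BV}, $\Phi$ is faithful, and it is essentially surjective exactly when lifts exist. If $\Phi$ is full, lifts are unique. Conversely, suppose that lifts are unique. Let $\varphi:\F\to\F'$ be a morphism between bundles with holomorphic connections that is horizontal on the parabolic side. Then the automorphism $\left(\begin{smallmatrix}1&0\\ \varphi&1\end{smallmatrix}\right)$ of $\F\oplus\F'$ preserves the parabolic connection, hence its lift. So $\varphi$ is horizontal. Finally, unique local lifts glue.
\end{proof}

\begin{theorem}\label{thm:main}
The correspondence holds in cases (i), (ii) and (iii) of Theorem \ref{thmA}. If in addition $X$ is log smooth over $S$, a holomorphic connection is integrable if and only if its image under $\Phi$ is.
\end{theorem}

\begin{proof}
Work in a chart. We claim that $H^0$ and $H^1$ of $C\otimes_{\Z[Q]}\mathcal K$ vanish.

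In case (ii) this follows from Lemma \ref{lem:dense} and the flatness of $C$ over $k[Q]$.

In case (i), all the groups $G^\gp$ are $\Q$-vector spaces. By Lemma \ref{lem:dense} so are the three terms of $\mathcal K$. Hence $C\otimes_{\Z[Q]}\mathcal K=(C\otimes\Q)\otimes_{\Q[Q]}\mathcal K$, and $C\otimes\Q$ is flat over $\Q[Q]$.

In case (iii), $C=R[u_i^{\pm1},z_i]/(u_iz_i^{r_i}-f_i)$, where the $f_i$ are equations of the divisors through the centre of the chart. This is a free $R$-module, so the $z_i$ are non-zero-divisors. The first map of $C\otimes\mathcal K$ is the diagonal matrix $(z_i)$. It is injective, and its cokernel $\bigoplus_iC/z_i$ is the part of the last term indexed by the facets.

By Lemma \ref{lem:pushout}, the complex \eqref{eq:residue} is therefore exact. It stays exact after tensoring with a projective module $M$. So the connection $\nabla^{\log}$ attached to a strongly parabolic connection takes its values in the submodule $M\otimes\Omega^1_C$. It has degree $0$ and satisfies \eqref{eq:euler}, so it defines a lift by Lemma \ref{lem:graded}. This lift is the only one, and Lemma \ref{lem:lift} applies.

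If $X$ is log smooth we are in case (ii). Locally on $T$, the ring $C$ is \'etale over $k[Q][y_1,\dots,y_s]$. The maps $\bigwedge^nG_q^\gp\to\bigwedge^nQ^\gp$ are filtered colimits of split injections. So Lemma \ref{lem:dense} for $n=1,2$ shows that $\Omega^2_C\to\bigwedge^2\omega_C$ is injective. The last assertion now follows from Lemma \ref{lem:dictionary}.
\end{proof}

\begin{example}
Let $X$ be smooth over a field of characteristic $p$, with a normal crossings divisor, and take roots of order $pr$. The condition of Example \ref{ex:divisors} says that the graded piece of weight $l/pr$ vanishes unless $p$ divides $l$. It puts no constraint on the residue. So holomorphic connections on the stack of $pr$-th roots correspond to \emph{all} parabolic connections with weights in $\frac1r\Z$. In particular logarithmic connections on $X$ are the same as holomorphic connections on the stack of $p$-th roots.
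\end{example}

\begin{example}\label{ex:node}
The correspondence does not hold for every logarithmic scheme. Let $k$ be a field of characteristic $0$, let $X=\Spec k[x,y]/(xy)$ with the chart $\mathbb N^2$ given by $x$ and $y$, and let $B=A_\Q$. In $\omega_{X/k}$ we have $x\,dy=xy\dlog y=0$. So the connections $d$ and $d+x\,dy$ on $\OO_\X$ lift the same parabolic connection.

They are nevertheless different. The scheme $\Spec k[\Q_{\geq0}^2]/(xy)$ maps to $\X$. By Lemma \ref{lem:dense}, its K\"ahler forms of exponent $(1,1)$ make up the quotient of $k^2$ by the class $(1,1)$ of $d(xy)$. The form $x\,dy$ is the class of $(0,1)$, which is not zero.
\end{example}

\subsection{Fixed denominators}

\begin{theorem}\label{thm:finite}
Let $X$ be log smooth over a field $k$ and let $B$ be finite. The correspondence holds if and only if the following condition is satisfied at every geometric point $x$. Put $P=A_x$, $Q=B_x$ and $W=\im(P^\gp\otimes k\to Q^\gp\otimes k)$.
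\begin{quote}
For every $q\in Q$ with $q\otimes1\in W$, the map $L(q)\otimes k\to Q^\gp\otimes k$ is injective and its image contains $W\cap(G_q^\gp\otimes k)$.
\end{quote}
\end{theorem}

If $[Q^\gp:P^\gp]$ is invertible in $k$ then $W=Q^\gp\otimes k$, and we get Theorem \ref{thmB}.

\begin{proof}
Work in a chart centred at $x$. Let $K$ and $N$ be the kernel and cokernel of $\Omega^1_{k[Q]}\to k[Q]\otimes Q^\gp$. By Lemma \ref{lem:pushout} and smoothness, the kernel and cokernel of $\Omega^1_C\to\omega_C$ are $C\otimes_{k[Q]}K$ and $C\otimes_{k[Q]}N$. Let $H_W\subset N$ be the intersection of $H^1(k\otimes\mathcal K)$ with the image of $k[Q]\otimes_kW$. Put
\[
\Gamma=\{b\in Q^\gp: b\otimes1\in W\}.
\]
This is a subgroup containing $P^\gp$. By \eqref{eq:exponent}, the condition of the theorem says that $K$ and $H_W$ vanish in all exponents belonging to $\Gamma$.

\emph{Sufficiency.} Since $C\otimes_{k[Q]}-=R[P^\gp]\otimes_{k[P]}-$, the modules $C\otimes K$ and $C\otimes H_W$ vanish in all degrees belonging to $\Gamma$. Consider a strongly parabolic connection on a parabolic bundle $M$. By Remark \ref{rem:basis} we may assume that $M$ has a homogeneous basis, of degrees $b_i$. The matrix of $\nabla^{\log}$ has entries
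\[
a_{ij}=a'_{ij}-\delta_{ij}\dlog z^{b_i},\qquad a'_{ij}\in C\otimes_R\omega,
\]
and $a_{ij}$ has degree $b_j-b_i$. The class of $a'_{ij}$ in $C\otimes N$ lies in the image of $C\otimes_kW$.

For the face $G=0$, the equality $\rho_G(a_{ii})=0$ gives $1\otimes b_i\in(C/\p_G)\otimes_kW$. The ring $C/\p_G$ is non-zero because the chart is centred at $x$. Hence $b_i\in\Gamma$. So the class of each $a_{ij}$ in $C\otimes N$ lies in the image of $C\otimes_kW$, has no residues, and has degree in $\Gamma$. By flatness it lies in $C\otimes H_W$, so it is zero. Thus $a_{ij}$ lifts to a K\"ahler form of the same degree. This form is unique since $C\otimes K$ vanishes in that degree. We conclude by Lemma \ref{lem:lift}.

\emph{Necessity.} A non-zero homogeneous element of a graded $k[Q]$-module stays non-zero after tensoring with $C$. Indeed $C$ is flat, the annihilator of the element is contained in $\p_0$, and $C/\p_0\neq0$.

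Let $q\in Q\cap\Gamma$. Write $-q\otimes1=\sum p_i\otimes\lambda_i$ with $p_i\in P^\gp$ and $\lambda_i\in k$, and put $\theta=\sum\lambda_iu^{-p_i}du^{p_i}$. Let $M$ have a basis $e_0,e_1$ of degrees $0,-q$. For a form $\eta$ of degree $-q$ with $\epsilon(\eta)=0$, set
\[
\nabla_\eta e_0=0,\qquad\nabla_\eta e_1=e_1\otimes\theta+e_0\otimes\eta .
\]
This connection has degree $0$ and satisfies \eqref{eq:euler}.

If $K$ has a non-zero element $\eta$ of exponent $q$, then $\nabla_\eta$ and $\nabla_0$ are two different lifts of the same parabolic connection. Suppose instead that $H_W$ has a non-zero element of exponent $q$. It is the class of $z^q\otimes\sum\mu_ip'_i$ for some $p'_i\in P^\gp$ and $\mu_i\in k$. Take $\eta=z^q\sum\mu_i\dlog p'_i\in C\otimes_R\omega$. Then $\nabla_\eta$ has no residues, so it defines a strongly parabolic connection. It has no lift, since the class of $\eta$ in $C\otimes N$ is not zero. In both cases the correspondence fails by Lemma \ref{lem:lift}.
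\end{proof}

\begin{example}\label{ex:toric}
Assume that the indices are invertible in $k$.
\begin{enumerate}
\item Suppose that $Q$ is simplicial but not free. Then it has an irreducible element $q$ that lies on no extremal ray. We have $L(q)=\Z$, while $G_q^\gp$ has rank at least $2$. So for simplicial logarithmic structures, in particular on surfaces, the correspondence holds exactly when $B$ has free stalks. For the surface $xy=w^n$ with $n\geq2$, it fails for every $B=\frac1rA$ with $r$ invertible, and yet it holds for the union of these systems.
\item Smoothness of $\X$ is not necessary in general. If $k[Q]=k[x,y,v,w]/(xy-vw)$, then $\Omega^1_{k[Q]}$ has projective dimension $1$ and is locally free away from the vertex. It is therefore reflexive. Its map to Danilov's torsion-free module is an isomorphism away from the vertex, hence an isomorphism. So the correspondence holds.
\end{enumerate}
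\end{example}

\subsection{Integrable connections}

The next lemma involves no grading on $C$. The module $\omega_C$ and the maps $\rho_G$ are defined by the same formulas as before.

\begin{lemma}\label{lem:integrable}
Let $k$ be a $\Q$-algebra, $Q$ a sharp fine saturated monoid, $\Sigma$ the quotient of $\Q[Q]$ by a monomial ideal, and $C$ a smooth $k\otimes\Sigma$-algebra. Let $M$ be a finitely generated projective $C$-module with an integrable connection $\nabla^{\log}:M\to M\otimes\omega_C$ such that $\rho_G\circ\nabla^{\log}=0$ for all $G$. Then $\nabla^{\log}$ comes from a unique integrable connection $M\to M\otimes\Omega^1_C$.
\end{lemma}

\begin{proof}
The statement is local. So we may assume that $M$ is free and that $C$ is \'etale over $(k\otimes\Sigma)[y_1,\dots,y_s]$. Then
\[
\Omega^1_C=(C\otimes_\Sigma\Omega^1_\Sigma)\oplus\bigoplus C\,dy_i,\qquad
\omega_C=(C\otimes Q^\gp)\oplus\bigoplus C\,dy_i .
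\]
Let $K^n$ be the kernel of $\Omega^n_\Sigma\to\Sigma\otimes\bigwedge^nQ^\gp$. Let $H$ be the homology of the complex \eqref{eq:residue} for $\Sigma$ at $\omega_\Sigma=\Sigma\otimes Q^\gp$. These are finitely generated graded $\Sigma$-modules. Since $C$ is flat over $\Sigma$, the homology of \eqref{eq:residue} for $C$ is $C\otimes K^1$ at $\Omega^1_C$ and $C\otimes H$ at $\omega_C$. The kernel of $\Omega^2_C\to\bigwedge^2\omega_C$ is $(C\otimes K^2)\oplus\bigoplus_i(C\otimes K^1)\,dy_i$.

\emph{Step 1: the exponents of $K^n$ and $H$.} Let $N$ be one of these modules. We claim that for every face $G$, the localization $N[z^{-G}]$ vanishes in all exponents belonging to $G^\gp$. This is clear if $\Sigma[z^{-G}]=0$. Otherwise $\Sigma[z^{-G}]$ is graded by the sharp monoid $Q/G$, and its part of degree $0$ is $\Q[G^\gp]$. So its K\"ahler $n$-forms with exponent in $G^\gp$ all come from
\[
\Omega^n_{\Q[G^\gp]}=\Q[G^\gp]\otimes\textstyle\bigwedge^nG^\gp .
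\]
This module injects into $\Q[G^\gp]\otimes\bigwedge^nQ^\gp$, and for $n=1$ its image is the kernel of $\rho_G$. The claim follows.

The homogeneous prime ideals of $\Q[Q]$ are the $\p_G$. So $N$ has a finite filtration by graded submodules whose quotients are free modules of rank one over rings $\Q[G_j]=\Q[Q]/\p_{G_j}$, with generators of exponents $q_j$. By the claim, $q_j\notin G_j^\gp$. As $Q^\gp/G_j^\gp$ is torsion-free, we can choose
\[
\xi_j\in\mathfrak t:=\Hom(Q^\gp,\Q)\quad\text{with}\quad\xi_j(G_j)=0,\quad\xi_j(q_j)=1 .
\]

\emph{Step 2: a vanishing statement.} For $\xi\in\mathfrak t$, define $\iota_\xi:\omega_C\to C$ by $\dlog z^q\mapsto\xi(q)$ and $dy_i\mapsto0$. The derivations $\partial_\xi=\iota_\xi\circ d$ of $C$ commute with each other. They act on K\"ahler and on logarithmic forms by the Lie derivatives $L_\xi=d\iota_\xi+\iota_\xi d$.

Write $\nabla^{\log}=d+a$, and put $a_\xi=\iota_\xi a\in E:=\End_CM$. Contracting the equation $da+a\wedge a=0$ once, and then twice, gives
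\begin{equation}\label{eq:MC}
D_\xi a=d(a_\xi),\qquad\partial_\xi a_\eta-\partial_\eta a_\xi+[a_\xi,a_\eta]=0,
\end{equation}
where $D_\xi=L_\xi+[a_\xi,\cdot\,]$. By the second identity the $D_\xi$ commute. They define an action of the abelian Lie algebra $\mathfrak t$ on matrices of forms, and on $E\otimes_\Sigma N$. If $n\in N$ has exponent $q$, then
\[
D_\xi(e\otimes n)=\bigl(\partial_\xi e+[a_\xi,e]+\xi(q)e\bigr)\otimes n .
\]
In particular the filtration of Step 1 is preserved.

If $\xi(G)=0$, then $\iota_\xi\equiv\xi\circ\rho_G$ modulo $\p_G$, as one sees on generators. Hence $\partial_\xi C\subset\p_GC$ and $a_\xi\in\p_GE$. It follows that $D_{\xi_j}$ is the identity on the $j$-th graded piece of $E\otimes N$. So $\prod_j(1-D_{\xi_j})$ kills $E\otimes N$. This operator acts as the identity on Lie algebra cohomology, because a Lie algebra acts trivially on its own cohomology. Therefore
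\begin{equation}\label{eq:vanishing}
H^i(\mathfrak t,E\otimes_\Sigma N)=0\qquad\text{for all $i$ and for }N=H,\ K^1,\ K^2 .
\end{equation}

\emph{Step 3: the lift.} The matrix $a$ has no residues, so it has a class in $E\otimes H$. By \eqref{eq:MC} this class is $\mathfrak t$-invariant, since $d(a_\xi)$ is a K\"ahler form. It vanishes by \eqref{eq:vanishing}. So $a$ lifts to a matrix $\tilde a$ of K\"ahler forms, which is determined up to $E\otimes K^1$.

Let $\Theta=d\tilde a+\tilde a\wedge\tilde a$ be its curvature, and put
\[
c(\xi)=\iota_\xi\Theta=D_\xi\tilde a-d(a_\xi).
\]
By \eqref{eq:MC}, $c(\xi)$ lies in $E\otimes K^1$, and
\[
D_\xi c(\eta)-D_\eta c(\xi)=-d\bigl(\partial_\xi a_\eta-\partial_\eta a_\xi+[a_\xi,a_\eta]\bigr)=0 .
\]
So $c$ is a $1$-cocycle. Adding $\kappa\in E\otimes K^1$ to $\tilde a$ adds $D_\xi\kappa$ to $c(\xi)$. By \eqref{eq:vanishing} for $i=0,1$, there is exactly one $\tilde a$ for which $c=0$. An integrable lift has $c=0$, so it is unique.

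Conversely, suppose that $c=0$. Contracting the Bianchi identity $d\Theta+[\tilde a,\Theta]=0$ gives $D_\xi\Theta=0$ for all $\xi$. Since $\nabla^{\log}$ is integrable, $\Theta$ lies in $(E\otimes K^2)\oplus\bigoplus_i(E\otimes K^1)\,dy_i$. By \eqref{eq:vanishing}, $\Theta=0$.
\end{proof}

\begin{theorem}\label{thm:integrable}
Let $X$ be ideally log smooth over a $\Q$-scheme $S$. For every $B$, the functor $\Phi$ is a tensor equivalence between integrable holomorphic connections and integrable strongly parabolic connections.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:lift} and work in a chart. Let $B$ be finite. By Lemmas \ref{lem:dictionary} and \ref{lem:integrable}, $\nabla^{\log}$ comes from a unique integrable connection $\nabla:M\to M\otimes\Omega^1_C$. It satisfies \eqref{eq:euler} because $\nabla^{\log}$ does. To see that it has degree $0$, extend scalars from $k$ to $k[Q^\gp]$. The universal point of $\mathbb T$ then acts on $C$, $M$, $\Omega^1_C$ and $\omega_C$, and preserves $\nabla^{\log}$. By uniqueness it preserves $\nabla$.

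If $B$ is dense, objects and morphisms on both sides come from a finite level. So do the finitely many equations expressing integrability and the vanishing of residues. The result follows by taking the colimit.
\end{proof}

\begin{remark}
The theorem fails in characteristic $p$. Take the toric surface $xy=w^n$ with $n>p$, and $B=A$. The connection $d+w^p\dlog x$ is integrable and strongly parabolic. The only monomials dividing $w^p$ are powers of $w$. So the K\"ahler forms with the exponent of $w^p$ map to multiples of $w^p\dlog w$, and there is no lift.
\end{remark}

\subsection{Local freeness and reconstruction}

On a singular $X$ the pieces $\E_b$ of a parabolic bundle need not be locally free. In the presence of a strongly parabolic connection, parabolic bundles are nevertheless easy to recognize.

\begin{proposition}\label{prop:free}
Let $X$ be log smooth over a field $k$ of characteristic $0$, and let $B$ be finite. A parabolic sheaf with coherent torsion-free pieces that admits a strongly parabolic connection is a parabolic bundle.
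\end{proposition}

\begin{proof}
We may assume $k$ algebraically closed and work in a chart. The module $M$ is finitely generated. It is torsion-free over $C$, since $\pi$ is an isomorphism over the generic points of $X$. Let $f:T'\to T$ be the pull-back of a toric resolution of $\Spec k[Q]$, and let $M'$ be the quotient of $f^*M$ by its torsion. It inherits a logarithmic connection from $\nabla^{\log}$.

A boundary component of $T'$, with local coordinate $t$, corresponds to a linear form $v\geq0$ on $Q$. The residue along it is $v\circ\rho_G$, where $G=Q\cap\ker v$. Hence $\nabla_{t\partial_t}M'\subset tM'$. As $M'$ is torsion-free we can divide by $t$, so the connection is holomorphic. A coherent sheaf with a connection on a smooth variety of characteristic $0$ is locally free, and it has degree $0$ on every complete curve.

A surjection $C^n\to M$ now defines a morphism from $T'$ to a Grassmannian which contracts all complete curves. Since $f$ is proper and $f_*\OO_{T'}=\OO_T$, this morphism factors through $T$. We obtain a locally free quotient of $C^n$ that agrees with $M$ generically. Both are torsion-free, so they are equal.
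\end{proof}

The next statement extends \cite[Corollary C]{BL} in characteristic $0$.

\begin{proposition}\label{prop:reconstruction}
Let $X$ be log smooth over a $\Q$-scheme. For every $B$, the functor $(\F,\nabla)\mapsto(\pi_*\F,\nabla_0)$ from $\Con(\X)$ to sheaves with logarithmic connection on $X$ is fully faithful.
\end{proposition}

\begin{proof}
Over the open set where the logarithmic structure is trivial, $\pi$ is an isomorphism. By flatness, sections of a bundle on $\X$ are determined by their restriction to this set. Passing to $\mathcal Hom$, it is enough to extend a horizontal section $m$ from this set to $\X$.

Work in a chart at a finite level, so that $m\in M[z^{-Q}]$. Since $M$ is flat over $\Q[Q]$, it is the intersection of the $M[z^{-G}]$ over the facets $G$. Write $\Q[Q][z^{-G}]=\Q[G^\gp][t]$ with $t$ a monomial. Suppose that $t^jm\in M[z^{-G}]$ with $j>0$. As $\omega_C$ is projective, the identity $\nabla^{\log}(t^jm)=j\,t^jm\otimes\dlog t$ holds in $M[z^{-G}]\otimes\omega_C$. Applying $\rho_G$ gives $t^{j-1}m\in M[z^{-G}]$. By induction $m\in M[z^{-G}]$.
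\end{proof}

\begin{remark}
Some restriction on the characteristic is needed here, even for a smooth divisor and $r$ invertible. Suppose the characteristic is $p<r$, and let $\mathfrak D$ be the $r$-th root of the divisor. Then $\OO_\X$ and $\OO_\X(p\mathfrak D)$, with their canonical connections, are holomorphic and not isomorphic. Both have direct image $(\OO_X,d)$.
\end{remark}

\section{The log-Kummer algebraic fundamental group}\label{sec:group}

Let $X$ be connected, of finite type and log smooth over a field $k$ of characteristic $0$. Let $x\in X(k)$ be a point where the logarithmic structure is trivial. For strict normal crossings divisors, the group below is defined in \cite[\S5.3]{BL}, where the bijection is suggested.

\begin{corollary}\label{cor:tannaka}
Integrable strongly parabolic connections with rational weights form a Tannakian category, neutralized by the fibre at $x$. Let $\Pi$ be its group. For every affine algebraic group $\mathbf G$ over $k$, the homomorphisms $\Pi\to\mathbf G$ correspond bijectively to the isomorphism classes of $\mathbf G$-torsors on $\sqrt[\infty]{X}$ with an integrable connection and a trivialization at $x$.
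\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} the category is that of integrable holomorphic connections on $\sqrt[\infty]{X}$, which is a rigid tensor category. A morphism is locally defined on a chart $T$ at a finite level, and $T$ is reduced and of finite type. The cokernel carries a connection with values in $\Omega^1_T$, so its pull-back to any smooth curve is locally free. Its fibre rank is therefore locally constant, and it is locally free. Hence kernels, images and cokernels are again bundles with connection. Since $X$ is connected, the fibre at $x$ is an exact faithful functor. This proves the first assertion.

On any $k$-scheme, $\mathbf G$-torsors with integrable connection correspond to exact tensor functors from representations of $\mathbf G$ to bundles with integrable connection, compatibly with pull-back. The same therefore holds on $\sqrt[\infty]{X}$, and Tannaka duality \cite{Saa} gives the bijection.
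\end{proof}

\end{document}
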